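\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cir}{\mathbb{S}^1}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Fredholm and compactness properties for Sobolev metrics]{Fredholm and compactness properties for geodesics of fractional Sobolev metrics on spaces of immersions}
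\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58B20, 58D10, 58E10, 58B15}
\keywords{immersions, fractional Sobolev metrics, exponential map, Fredholm map, Palais--Smale condition, Morse theory, cut locus}

\begin{abstract}
We study the geodesic boundary value problem for reparametrization-invariant Sobolev metrics of real order $q$. For immersions of any closed manifold into Euclidean space, we show that the exponential map is Fredholm of index zero whenever $q>1$. This fails for $q=1$. For closed curves and $q>3/2$, we show that the path energy satisfies the Palais--Smale condition and that the exponential map is proper on closed bounded sets. It follows that any two curves in the same component are joined by infinitely many geodesics, and that Morse theory holds for generic endpoints. Outside a closed nowhere dense set of endpoints, the shortest geodesic is unique and depends smoothly on the endpoint, as does the optimal reparametrization of a smooth template.
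\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Background and Motivation}
In shape analysis, two curves or surfaces are compared by joining them with a geodesic of a reparametrization-invariant metric \cite{overview,SK}. Distances, point correspondences and means are all computed from the solution of this boundary value problem.

For Sobolev metrics of order $q$ there is a well-developed existence theory. The initial value problem is locally well-posed for $q\ge1$ \cite{BBK,BHMi}. On closed curves, completeness and the existence of minimizing geodesics were proved for integers $q\ge2$ in \cite{BMM,Bru15}, and for all real $q>3/2$ by Bauer, Heslin and Maor \cite{BHM}. Complete Sobolev-type metrics on surfaces were constructed in \cite{BMW}.

These results do not say how many solutions the boundary value problem has, or whether the shortest one is stable under perturbation of the endpoints. In finite dimensions the answers rest on two facts: an injective endomorphism is invertible, and closed bounded sets are compact. Completeness replaces neither of them. On a complete Hilbert manifold conjugate points can accumulate, and two points need not be joined by any geodesic \cite{Gro,Atk,BilM}. In general one has Ekeland's theorem that the minimizing geodesic exists and is unique for a residual set of endpoints \cite{Eke}. The purpose of this paper is to find substitutes for both facts, and to deduce from them the classical theory of geodesics between two points.

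\subsection*{Main results}
Let $G^q$ be the invariant Sobolev metric of order $q$, and let $\I^r$ be the space of immersions of class $H^r$. The definitions are in Section~\ref{sec:prelim}. The first result is the substitute for linear algebra.

\begin{theorem*}[Fredholm property]
For every closed manifold $M$ and every $q>1$, the exponential map of $G^q$ on the space of immersions $M\to\R^d$ is Fredholm of index zero. For $q=1$ this is false, already for closed curves in $\R^3$.
\end{theorem*}

See Theorem~\ref{thm:fredholm} for the precise statement. The second result, Theorem~\ref{thm:compact}, is the substitute for local compactness.

\begin{theorem*}[Compactness]
Let $q>3/2$. On $(\I^q(\cir,\R^d),G^q)$ the energy of paths with fixed endpoints satisfies the Palais--Smale condition, and the exponential map at each point is proper on closed bounded sets.
\end{theorem*}

Together they give the following description of the boundary value problem, proved as Theorem~\ref{thm:global}.

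\begin{theorem*}[Geodesics between two curves]
Let $q>3/2$, fix $a\in\I^q(\cir,\R^d)$, and let $b$ range over the connected component of $a$.
\begin{enumerate}
\item For $b$ in an open dense set, the minimizing geodesic from $a$ to $b$ is unique and depends smoothly on $b$.
\item For $b$ in a residual set, only finitely many geodesics from $a$ to $b$ have length below any given bound, and the Morse inequalities hold.
\item For every $b$ there are geodesics from $a$ to $b$ of arbitrarily large length.
\end{enumerate}
If $a$ is smooth and may be reparametrized freely, then (1) and (2) still hold, and so does (3) when $d\ge3$.
\end{theorem*}

The last sentence concerns the matching problem for unparametrized curves. It says in particular that the optimal reparametrization is generically unique and stable. We also prove that empirical Fr\'echet means are strongly consistent (Theorem~\ref{thm:means}). Table~\ref{tab} summarizes the ranges of $q$.

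\begin{table}[h]
\centering
\begin{tabular}{l|c|c|c}
order $q$ & $1$ & $(1,\frac32]$ & $>\frac32$\\ \hline
$\exp$ is Fredholm & not in general & yes & yes\\
Palais--Smale condition, Morse theory (curves) & -- & -- & yes
\end{tabular}
\vspace{0.2cm}
\caption{The results of this paper. A dash marks a range in which the metric is weak on every $\I^r$, and which we do not treat.}\label{tab}
\end{table}

\subsection*{Comparisons with results for diffeomorphism groups}
Fredholm properties of exponential maps were established for loop spaces by Misio\l ek \cite{Mis}, and for diffeomorphism groups by Ebin, Misio\l ek and Preston \cite{EMP,MP}. We take from \cite{EMP,MP} the idea of splitting the differential of the exponential map into a time integral of positive operators and a compact remainder. On a group this splitting is computed in the Lie algebra. On immersions we separate a Jacobi field into tangential and normal parts instead. The normal part contributes a second order term that has no analogue on diffeomorphism groups, and this term places the threshold at $q=1$.

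The compactness theorem builds on the uniform estimates of \cite{BHM} and on the weak convergence arguments of \cite{Bru15}. Weak convergence suffices to produce minimizers, but other critical points require strong convergence. The difficulty is that $G^q_c$ depends on the highest derivatives of the curve $c$, so its variation is not a compact perturbation. In the constant speed parametrization the non-compact terms cancel in the first variation. What remains is controlled by a commutator estimate and Gronwall's inequality. The passage from compactness to Morse theory follows Serre and Palais \cite{Ser,Pal63,Pal66}. Related variational methods are applied to periodic geodesics on half-Lie groups in \cite{BMa}.

\subsection*{Future directions}
Our global results are restricted to curves. Extending them to surfaces with the complete metrics of \cite{BMW} is a natural next step. We do not know whether compactness survives in some form at $q=3/2$, or whether the exponential map of $G^1$ is Fredholm for plane curves.

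\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and states the known results that we use. The Fredholm theorem is proved in Section~\ref{sec:fredholm} and the compactness theorem in Section~\ref{sec:compact}. Section~\ref{sec:global} draws the global consequences. Two lemmas on Sobolev spaces are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fractional Sobolev Spaces}
On a closed manifold with a fixed background Laplacian $\Delta_0\ge0$, we write $\norm{h}_s=\norm{(1+\Delta_0)^{s/2}h}_{L^2}$. A linear operator has \emph{order} $\beta$ if it is bounded from $H^{s+\beta}$ to $H^s$ for all $s\in\R$. On $\cir=\R/\mathbb Z$ we set $\Lambda=|\partial_x|$, and $(\cdot,\cdot)$ denotes the $L^2(dx)$ pairing.

\begin{lemma}\label{lem:sobolev}
Let $s>1/2$ and $3/2<q'<q$. The following estimates hold on $\cir$.
\begin{enumerate}[(i)]
\item $\norm{ab}_s\lesssim\norm{a}_{L^\infty}\norm{b}_s+\norm{a}_s\norm{b}_{L^\infty}$.
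\item If $F\in C^\infty(\cir\times\R^k)$ and $a,b$ lie in a bounded subset of $H^s$, then
\[
\norm{F(\cdot,b)-F(\cdot,a)-\partial_2F(\cdot,a)(b-a)}_s\lesssim\norm{b-a}_{L^\infty}\norm{b-a}_s .
\]
\item For smooth $X:\cir\to\R$ and $w:\cir\to\R^d$,
\[
|(\Lambda^{2q}w,Xw_x)|+|(w,Xw_x)|\lesssim\norm{X}_{q'}\norm{w}_q^2+\norm{X}_q\norm{w}_{q'}\norm{w}_q .
\]
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app}.

\subsection{Riemannian Geometry of Immersions}
Let $M$ be a closed connected manifold with $\dim M<d$. For $r>\frac12\dim M+1$, the space $\I^r=\I^r(M,\R^d)$ of $H^r$ immersions is open in $H^r(M,\R^d)$. An immersion $f$ induces a metric $g$ on $M$, with connection $\nabla$, volume density $\vol$ and Laplacian $\Delta\ge0$. We write $f_a=\nabla_af$ and sum over repeated indices. The metric of order $q\ge1$ is
\[
G^q_f(h,k)=\int_M\ip{Lh,k}\vol,\qquad L=\phi(\Delta),\qquad \phi(\mu)=(1+\mu)^q .
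\]
For $M=\cir$ we also allow $\phi(\mu)=1+\mu^q$. This is the metric of \cite{BHM}, up to a constant in front of $\mu^q$ that a dilation of $\R^d$ removes.

Call $r$ \emph{admissible} if the geodesic spray extends to a smooth vector field on $T\I^r$, and if geodesics in $\I^r$ with smooth initial data are smooth. In that case $\exp$ is a smooth map on an open subset of $T\I^r$.

\begin{proposition}[\cite{BHMi,BBK,BHM}]\label{prop:lwp}
For $q\ge1$, all sufficiently large $r$ are admissible. For $M=\cir$, $\phi(\mu)=1+\mu^q$ and $q>3/2$, the value $r=q$ is admissible as well.
\end{proposition}

The number $G^q_f(u,u)$ depends on $f$ only through $g$. Define the \emph{stress} $\tau=\tau(g,u)$, a symmetric tensor, by
\begin{equation}\label{eq:tau}
D_g\Big(\int_M\ip{Lu,u}\vol\Big)(k)=-\int_M\tau^{ab}k_{ab}\vol .
\end{equation}

\begin{lemma}\label{lem:orders}
Let $q\ge1$, and let $g$ and $u$ be smooth. Then $\tau$ is smooth, and the linear maps
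\[
k\mapsto D_gL(k)u,\qquad V\mapsto D_u\tau(V),\qquad k\mapsto D_g\tau(k)
\]
have order $2q-1$. The bounds are uniform on compact sets of smooth pairs $(g,u)$.
\end{lemma}

This is also proved in Appendix~\ref{app}. A variation $h$ of $f$ changes $g$ by $\ip{f_a,h_b}+\ip{f_b,h_a}$. Hence the momentum $p=Lu\vol$ of a geodesic with velocity $u$ satisfies $\partial_tp=\nabla_a(\tau^{ab}f_b)\vol$. Taking $k$ in \eqref{eq:tau} to be a Lie derivative of $g$, and using invariance, gives $\nabla_a\tau^{ab}=-\ip{Lu,\nabla^bu}$. The geodesic equation therefore reads
\begin{equation}\label{eq:geod}
\partial_tf=u=L^{-1}(p/\!\vol),\qquad
\partial_tp=\tau^{ab}\nabla_a\nabla_bf\,\vol-\ip{p,\nabla^au}f_a .
\end{equation}

\subsection{Closed Curves}\label{sec:curves}
In this subsection, and in Sections~\ref{sec:compact} and~\ref{sec:global}, we take $M=\cir$, $q>3/2$ and $\phi(\mu)=1+\mu^q$. We abbreviate $\I=\I^q$ and $G=G^q$, and we fix $q'\in(3/2,q)$.

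\begin{proposition}[{\cite[Proposition 2.3 and Section 4]{BHM}}]\label{prop:complete}
$G$ is a smooth strong Riemannian metric on $\I$, and it is metrically and geodesically complete. On every metric ball, $\norm{c}_q$ and $\norm{\,|c_\theta|^{-1}}_{L^\infty}$ are bounded, and $G_c(h,h)$ is uniformly equivalent to $\norm{h}_q^2$.
\end{proposition}

Let $l=l_c$ be the length of $c$, and let $\psi_c(\theta)=l^{-1}\int_0^\theta|c_\theta|$. Then $c\circ\psi_c^{-1}$ has constant speed, and
\[
G_c(h,h)=\big(A_l(h\circ\psi_c^{-1}),h\circ\psi_c^{-1}\big),\qquad A_l=l+l^{1-2q}\Lambda^{2q}.
\]
By Proposition~\ref{prop:complete}, composition with $\psi_c$ and with $\psi_c^{-1}$ is bounded on $H^q$, uniformly on metric balls. The maps $c\mapsto l_c$ and $c\mapsto\psi_c-\mathrm{id}\in H^q$ are smooth. Their derivatives $Dl$ and $D\psi$ are bounded on metric balls, because $H^{q-1}$ is an algebra.

Let $\cH=H^1([0,1],H^q)$, and let $\mathcal P\subset\cH$ be the open set of paths in $\I$. The energy is the smooth function on $\mathcal P$ given by
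\[
E(c)=\frac12\int_0^1(A_lu,u)\,dt,\qquad u=c_t\circ\psi_c^{-1}.
\]
From now on $u$ denotes this reparametrized velocity whenever we work on $\mathcal P$. By Lemma~\ref{lem:sobolev}(iii) and polarization, the form $\mathcal T_l(w,X)=(A_lw,Xw_x)$ extends continuously to $w,X\in H^q$.

\begin{lemma}\label{lem:variation}
For $c\in\mathcal P$ and $Y\in\cH$, put $X=(D\psi_c\,Y)\circ\psi_c^{-1}$. Then
\begin{equation}\label{eq:dE}
dE(c)Y=\int_0^1\Big[(A_lu,Y_t\circ\psi_c^{-1})-\mathcal T_l(u,X)+\tfrac12\,Dl(Y)\,(\partial_lA_l\,u,u)\Big]dt .
\end{equation}
In particular, $dE$ is bounded on sets of paths of bounded energy in a metric ball.
\end{lemma}

\begin{proof}
For smooth $c$ and $Y$ the variation of $u$ is $Y_t\circ\psi_c^{-1}-Xu_x$, which gives \eqref{eq:dE}. Both sides are continuous in $(c,Y)$, since composition and inversion of $H^q$ diffeomorphisms are continuous \cite{IKT}.
\end{proof}

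\section{Fredholm Properties}\label{sec:fredholm}

In this section $M$ is arbitrary.

\begin{theorem}\label{thm:fredholm}\
\begin{enumerate}
\item Let $q>1$ and let $r$ be admissible. For every $f_0\in\I^r$ and every $u_0$ in the domain of $\exp_{f_0}$, the operator $d_{u_0}\exp_{f_0}:H^r\to H^r$ is Fredholm of index zero.
\item Let $q=1$, $M=\cir$ and $d\ge3$. There are a smooth curve $c_0$ and a smooth velocity $u_0$ such that $d_{u_0}\exp_{c_0}$ is not Fredholm on any $H^r$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $q>1$, conjugate points thus have finite multiplicity, and the differential of $\exp$ is invertible as soon as it is injective.
\end{remark}

We first put the Jacobi equation in triangular form. Let $(f,p)$ be a smooth solution of \eqref{eq:geod} on $[0,1]$, and let $(Y,\delta p)$ be a smooth solution of the linearized equation. Write $Y=df(X)+Y^\perp$, where $X$ is a vector field on $M$ and $Y^\perp$ is normal to $f$. Set
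\[
\pi=\delta p-\mathcal L_Xp,\qquad \Gamma y=\ip{f_a,y}\nabla^au\quad(y\in\R^d),
\]
where $\mathcal L_X$ is the Lie derivative. Thus $\Gamma$ is a $d\times d$ matrix depending on $(t,x)$.

\begin{lemma}\label{lem:jacobi}
Let $q>1$, $\varepsilon=\min\{1,2q-2\}$ and $r\in\R$. Then
\begin{equation}\label{eq:jacobi}
\partial_tY=\Gamma Y+L^{-1}(\pi/\!\vol)+R_1,\qquad \partial_t\pi=-\Gamma^T\pi+R_2,
\end{equation}
where $R_1$ and $R_2$ are linear in $(Y,\pi)$ and satisfy, uniformly in $t$,
\[
\norm{R_1}_{r+1}+\norm{R_2}_{r-2q+\varepsilon}\lesssim\norm{Y}_r+\norm{\pi}_{r-2q}.
\]
\end{lemma}

\begin{proof}
Write \eqref{eq:geod} as $\partial_tf=U(f,p)$, $\partial_tp=F(f,p)$. Both $U$ and $F$ commute with reparametrizations. Their derivatives in the direction $(\mathcal L_Xf,\mathcal L_Xp)$ are therefore $\mathcal L_Xu=\Gamma Y$ and $\mathcal L_X\partial_tp$. Since $(Y,\delta p)=(\mathcal L_Xf,\mathcal L_Xp)+(Y^\perp,\pi)$, we obtain
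\[
\partial_tY=\Gamma Y+V,\qquad V:=DU(Y^\perp,\pi),\qquad
\partial_t\pi=DF(Y^\perp,\pi)-\mathcal L_{\partial_tX}p .
\]
In the rest of the proof, ``lies in $H^s$'' means that the $H^s$ norm is bounded by a multiple of $\norm{Y}_r+\norm{\pi}_{r-2q}$.

The normal variation $Y^\perp$ changes $g$ by $k_{ab}=-2\ip{Y,\nabla_a\nabla_bf}$. No derivative of $Y$ occurs here, so $k$ lies in $H^r$. We have
\[
V=L^{-1}(\pi/\!\vol)-L^{-1}\big(D_gL(k)u+\tfrac12(\tr k)Lu\big).
\]
By Lemma~\ref{lem:orders} the last term lies in $H^{r+1}$. This proves the first equation, and shows that $V$, $\partial_tY$ and $\partial_tX$ lie in $H^r$. Hence $\mathcal L_{\partial_tX}p$ lies in $H^{r-1}$.

It remains to differentiate $F$. The variation of $p$ in the term $-\ip{p,\nabla^au}f_a$ gives $-\Gamma^T\pi$. The variation $D_g\tau(k)+D_u\tau(V)$ of the stress lies in $H^{r-2q+1}$ by Lemma~\ref{lem:orders}. The term
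\begin{equation}\label{eq:second}
\tau^{ab}\nabla_a\nabla_bY^\perp\vol
\end{equation}
lies in $H^{r-2}$. All other terms contain at most one derivative of $Y^\perp$, $k$ or $V$, and so lie in $H^{r-1}$. Each of these three spaces is contained in $H^{r-2q+\varepsilon}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fredholm}]
(1) Suppose first that $f_0$ and $u_0$ are smooth. For smooth $W$ we have $d_{u_0}\exp_{f_0}W=Y(1)$, where $(Y,\pi)$ solves \eqref{eq:jacobi} with $Y(0)=0$ and $\pi(0)=L_0W\vol_0$. Subscripts here indicate the time. By Gronwall's inequality, $\norm{Y}_r+\norm{\pi}_{r-2q}\lesssim\norm{W}_r$ on $[0,1]$.

Let the matrix $\Psi(t,x)$ solve $\partial_t\Psi=\Gamma\Psi$ with $\Psi(0)=I$. Then $\Psi^{-T}$ solves the equation with coefficient $-\Gamma^T$. Variation of constants in \eqref{eq:jacobi} gives $Y(1)=QW+RW$, where
\[
Q=\Psi(1)\int_0^1\Psi(t)^{-1}L_t^{-1}\frac{\vol_0}{\vol_t}\Psi(t)^{-T}L_0\,dt
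\]
and $R:H^r\to H^{r+\varepsilon}$ is bounded. In particular $R$ is compact on $H^r$.

We use two standard facts \cite{See65,See67}. First, $L_t$ is an elliptic pseudodifferential operator with principal symbol $|\xi|_{g_t}^{2q}$. Second, the principal symbol identifies the closure of the zeroth order operators with homogeneous principal symbol, modulo compact operators on $H^r$, isometrically with the continuous matrix-valued functions on the cosphere bundle. The class of $d_{u_0}\exp_{f_0}$ in the Calkin algebra is therefore the function
\[
\sigma(x,\xi)=\Psi(1)\int_0^1\frac{|\xi|_{g_0}^{2q}\vol_0}{|\xi|_{g_t}^{2q}\vol_t}\,(\Psi^T\Psi)^{-1}\,dt .
\]
The integrand is positive definite, so $\sigma$ is invertible. Thus $d_{u_0}\exp_{f_0}$ is invertible in the Calkin algebra, and its inverse has norm $\sup|\sigma^{-1}|$. This number is controlled by the $C^1(M)$ norms of $f(t)$ and $u(t)$ together with a lower bound for $g_t$.

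Now let $(f_0,u_0)\in T\I^r$ be arbitrary, and approximate it by smooth data. The differentials of $\exp$ converge in operator norm, and the geodesics converge in $C^1([0,1],C^1(M))$. The inverses in the Calkin algebra are therefore uniformly bounded. In a Banach algebra, a limit of invertible elements with bounded inverses is invertible. Hence $d_{u_0}\exp_{f_0}$ is Fredholm. The same holds along the continuous family $d_{su_0}\exp_{f_0}$, $0\le s\le1$, which starts at the identity. So the index is zero.

(2) For $q=1$ the term \eqref{eq:second} is no longer of lower order. Formula \eqref{eq:tau} gives the scalar stress $\tau=\frac12(|u_s|^2-|u|^2)$, where $s$ is arc length. Consider the circles $c=z\,e^{2\pi i\theta}$ in $\mathbb C\subset\R^d$, and put $\rho=|z|$. They form the fixed point set of a group of isometries, namely rotations combined with shifts of $\theta$, and reflections in $\mathbb C$. They are therefore totally geodesic. The induced metric is $2\pi(\rho+\rho^{-1})|dz|^2$, and $\tau=\frac12|\dot z|^2(\rho^{-2}-1)$.

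A variation in the direction $e_3\perp\mathbb C$ changes neither $g$ nor $\tau$ to first order. Linearizing $\partial_tp=\partial_s(\tau c_s)\,ds$, we find that $\eta(t)\cos(2\pi k\theta)e_3$ is a Jacobi field exactly when
\begin{equation}\label{eq:eta}
\frac{d}{dt}\Big(\big(\rho^{-1}+k^{-2}\rho\big)\dot\eta\Big)+\tau\rho^{-1}\eta=0 .
\end{equation}
Let $\eta_k$ be the solution with $\eta_k(-1)=0$ and $\dot\eta_k(-1)=1$. As $k\to\infty$ it converges to the corresponding solution $\eta_\infty$ of the equation without the term $k^{-2}\rho$.

Put $z=\delta\zeta$. As $\delta\to0$ the metric, divided by $2\pi\delta$, tends to $|d\zeta|^2/|\zeta|$. This limit has the geodesic $\zeta=(1+it)^2$, along which the equation for $\eta_\infty$ becomes
\[
\frac{d}{dt}\Big(\frac{\dot\eta}{1+t^2}\Big)+\frac{2\eta}{(1+t^2)^2}=0 .
\]
Its solution $\frac12(1-t^2)$ changes sign at $t=1$. So for small $\delta>0$ there is a geodesic of circles along which $\eta_\infty(t_*)=0$ for some $t_*$ near $1$. Let $c_0=c(-1)$ and $u_0=(t_*+1)c_t(-1)$. Then $\cos(2\pi k\theta)e_3$ is an eigenvector of $d_{u_0}\exp_{c_0}$, with eigenvalue $\eta_k(t_*)/(t_*+1)\to0$. These eigenvectors are orthogonal in $H^r$, so the operator is not Fredholm.
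\end{proof}

\section{Compactness Properties}\label{sec:compact}

We return to the setting of Section~\ref{sec:curves}. To treat parametrized and unparametrized curves together, let $\N\subset\I$ be one of the following:
\begin{itemize}
\item a single curve $\{a\}$ with $a\in\I$;
\item the \emph{orbit} $\{a\circ\varphi\}$ of a smooth curve $a$ under the orientation preserving $H^q$ diffeomorphisms $\varphi$ of $\cir$.
\end{itemize}
In the second case we may assume that $a$ has constant speed. Then $c=a\circ\varphi$ forces $\varphi=\psi_c+\mathrm{const}$. Hence $\varphi\mapsto a\circ\varphi$ is a proper immersion, and its fibers are the orbits of the finite group of shifts that preserve $a$. So $\N$ is a closed embedded submanifold of $\I$. Its universal cover is the convex set of lifts of the maps $\varphi$ to $\R$.

For $b\in\I$ let
\[
\Omega(\N,b)=\{c\in\mathcal P:\ c(0)\in\N,\ c(1)=b\},
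\]
with the Riemannian metric induced by $\cH$. The critical points of $E$ on $\Omega(\N,b)$ are the geodesics that leave $\N$ orthogonally and end at $b$. They correspond to the preimages of $b$ under the restriction $\exp^\perp:\nu\N\to\I$ of $\exp$ to the normal bundle. For $\N=\{a\}$ this map is $\exp_a$.

\begin{theorem}\label{thm:compact}
Let $q>3/2$.
\begin{enumerate}
\item Let $b_n\to b$ in $\I$, and let $c^n\in\Omega(\N,b_n)$ have bounded energy. Suppose that the norm of the differential of $E|_{\Omega(\N,b_n)}$ at $c^n$ tends to zero. Then a subsequence converges in $\cH$ to a critical point in $\Omega(\N,b)$.
\item At every critical point, the Hessian of $E|_{\Omega(\N,b)}$ is Fredholm and has finite Morse index.
\item The map $\exp^\perp$ is Fredholm of index zero. Its differential is invertible exactly when the corresponding Hessian is. For each $R$ it is proper on $\{v\in\nu\N:G(v,v)\le R^2\}$.
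\item Let $b_n$ lie in a metric ball around $a\in\I$ and converge weakly in $H^q$ to $b$. Then $b\in\I$ and $\dist(a,b)\le\liminf\dist(a,b_n)$. If $\dist(a,b_n)\to\dist(a,b)$, then $b_n\to b$ in $\I$.
\end{enumerate}
\end{theorem}

Everything follows from the next lemma. Let $c^n\in\mathcal P$ satisfy $E(c^n)\le E_0$ and $c^n(1)\to b$ in $\I$. These paths lie in a fixed metric ball, so by Proposition~\ref{prop:complete} they are bounded in $\cH$ and have weakly convergent subsequences. Below, $u^n$ and $u$ are the reparametrized velocities of Section~\ref{sec:curves}, and $L^2H^s$ stands for $L^2([0,1],H^s)$.

\begin{lemma}\label{lem:key}
Suppose that such a sequence $c^n$ converges weakly in $\cH$ to $c$. Then $c\in\mathcal P$. With $Y^n=c^n-c$ and $w^n=u^n-u$, we have $w^n\rightharpoonup0$ in $L^2H^q$ and
\begin{gather}
E(c^n)=E(c)+\frac12\int_0^1(A_lw^n,w^n)\,dt+o(1),\label{eq:a}\\
\norm{Y^n}_{\cH}\le C\norm{w^n}_{L^2H^q}+o(1),\qquad \norm{w^n}_{L^2H^q}\le C\norm{Y^n}_{\cH}+o(1),\label{eq:b}\\
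dE(c^n)Y^n\ge\big(\kappa-C\norm{w^n}_{L^2H^{q'}}\big)\norm{Y^n}_{\cH}^2-o(1).\label{eq:c}
\end{gather}
The constants $\kappa,C>0$ depend only on $b$ and $E_0$.
\end{lemma}

\begin{proof}
The paths are uniformly H\"older continuous with values in $H^q$. By Arzel\`a--Ascoli, $c^n\to c$ in $C([0,1],H^{q'})$. The lower bound on $|c^n_\theta|$ passes to the limit, so $c\in\mathcal P$. Write $\psi_n,l_n$ and $\psi,l$ for the quantities attached to $c^n(t)$ and $c(t)$. Then $l_n\to l$, and $\psi_n\to\psi$ in $C^1$, uniformly in $t$.

For a smooth test function $\zeta$ we have $(u^n,\zeta)=(c^n_t,(\zeta\circ\psi_n)\,\partial_\theta\psi_n)$, and the second factor converges uniformly. As $u^n$ is bounded in $L^2H^q$, it converges weakly to $u$. This gives \eqref{eq:a}. In particular $E(c)\le E_0$, so $c$ lies in the same metric ball.

\emph{Linearizing the difference.} Put
\[
X_n=(D\psi_{c^n}Y^n)\circ\psi_n^{-1},\qquad \widetilde X_n=(\psi_n-\psi)\circ\psi_n^{-1}.
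\]
We have $\norm{X_n}_q\le C\norm{Y^n(t)}_q$, and $X_n\to0$ uniformly. By interpolation, $X_n\to0$ in $C([0,1],H^{q'})$. Apply Lemma~\ref{lem:sobolev}(ii), with $s=q-1$, to $|c^n_\theta|-|c_\theta|$; the Euclidean norm may be smoothed near the origin. Integrating in $\theta$ and dividing by the length, we find
\[
X_n-\widetilde X_n\to0\quad\text{in }C([0,1],H^q).
\]

Fix $\epsilon\in(0,1)$ and a smooth function $v$ on $[0,1]\times\cir$ with $\norm{u-v}_{L^2H^q}\le\epsilon$. Let $\chi_n=\psi\circ\psi_n^{-1}=\mathrm{id}-\widetilde X_n$. By Lemma~\ref{lem:sobolev}(ii),
\[
v\circ\chi_n=v-X_nv_x+o(1)\quad\text{in }C([0,1],H^q).
\]
Composition with $\chi_n$ is uniformly bounded on $H^q$, and $Y^n_t\circ\psi_n^{-1}=u^n-u\circ\chi_n$. Therefore
\begin{equation}\label{eq:lin}
Y^n_t\circ\psi_n^{-1}=w^n+X_nv_x+\varrho_n,\qquad \limsup_n\norm{\varrho_n}_{L^2H^q}\le C\epsilon .
\end{equation}

\emph{Proof of \eqref{eq:b}.} By Lemma~\ref{lem:sobolev}(i),
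\[
\norm{X_nv_x}_q\le C\norm{v}_q\norm{Y^n(t)}_q+o(1).
\]
With \eqref{eq:lin} this gives
\[
\norm{Y^n_t}_q\le C\big(\norm{w^n}_q+\norm{\varrho_n}_q+\norm{v}_q\norm{Y^n}_q\big)+o(1).
\]
Now $\int_0^1\norm{v}_q\,dt\le C$ independently of $\epsilon$, and $Y^n(1)\to0$. Gronwall's inequality, applied backwards from $t=1$, yields $\norm{Y^n}_{\cH}\le C\norm{w^n}_{L^2H^q}+C\epsilon+o(1)$. Since $\epsilon$ is arbitrary, the first inequality in \eqref{eq:b} follows. The second follows by solving \eqref{eq:lin} for $w^n$.

\emph{Proof of \eqref{eq:c}.} Write $A=A_{l_n}$, $\mathcal T=\mathcal T_{l_n}$ and $z_n=u^n-v$. Then
\[
\mathcal T(u^n,X_n)=(Au^n,X_nv_x)+(Av,X_n\partial_xz_n)+\mathcal T(z_n,X_n).
\]
The middle term tends to zero in $L^1(0,1)$, because $v$ is smooth and $X_n\to0$ uniformly. Insert this identity and \eqref{eq:lin} into \eqref{eq:dE}. The two terms $(Au^n,X_nv_x)$ cancel, and $Dl(Y^n)\to0$ uniformly in $t$. Since $w^n\rightharpoonup0$, we are left with
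\[
dE(c^n)Y^n\ge\int_0^1\big[(Aw^n,w^n)-\mathcal T(z_n,X_n)\big]dt-C\epsilon-o(1).
\]
By Lemma~\ref{lem:sobolev}(iii), and because $X_n\to0$ in $C([0,1],H^{q'})$,
\[
\int_0^1|\mathcal T(z_n,X_n)|\,dt\le C\norm{Y^n}_{\cH}\norm{z_n}_{L^2H^{q'}}\norm{z_n}_{L^2H^q}+o(1).
\]
Replacing $z_n$ by $w^n$ on the right costs at most $C\epsilon$. As $\epsilon$ is arbitrary,
\[
dE(c^n)Y^n\ge\kappa\norm{w^n}^2_{L^2H^q}-C\norm{Y^n}_{\cH}\norm{w^n}_{L^2H^{q'}}\norm{w^n}_{L^2H^q}-o(1).
\]
Together with \eqref{eq:b}, and after adjusting the constants, this is \eqref{eq:c}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
(1) Pass to a subsequence with $c^n\rightharpoonup c$, and use the notation of Lemma~\ref{lem:key}.

We first show that $w^n\to0$ in $L^2H^{q'}$. Let $e$ be an $\R^d$-valued trigonometric polynomial, let $\eta\in H^1_0(0,1)$, and put $Z=\eta\cdot(e\circ\psi_n)$. The derivative $\partial_t(e\circ\psi_n)=(e'\circ\psi_n)\,D\psi_{c^n}c^n_t$ is bounded in $L^2H^q$. Hence $Z$ is tangent to $\Omega(\N,b_n)$, and $\norm{Z}_{\cH}\le C_e\norm{\eta}_{H^1}$. By \eqref{eq:dE},
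\[
dE(c^n)Z=\int_0^1(\dot\eta\,\alpha_n+\eta\,\beta_n)\,dt,\qquad \alpha_n=(A_{l_n}u^n,e),
\]
where $\beta_n$ is independent of $\eta$ and bounded in $L^1(0,1)$. Thus $\dot\alpha_n-\beta_n\to0$ in $H^{-1}(0,1)$. The embedding $L^1(0,1)\subset H^{-1}(0,1)$ is compact, and $\alpha_n$ is bounded in $L^2$. So $\alpha_n$ is precompact in $L^2(0,1)$. Since $l_n\to l$ uniformly, each Fourier coefficient of $w^n$ tends to zero in $L^2(0,1)$. As $w^n$ is bounded in $L^2H^q$, the claim follows.

Next we show that $dE(c^n)Y^n\to0$. We have $Y^n(1)\to0$. If $\N$ is a point, then $Y^n(0)=0$. If $\N$ is an orbit, write $c^n(0)=a\circ\varphi_n$. The maps $\varphi_n=\psi_n(0)+\mathrm{const}$ are bounded in $H^q$, and along a subsequence they converge in $H^{q'}$ to a diffeomorphism $\varphi$. Then $c(0)=a\circ\varphi\in\N$, and Lemma~\ref{lem:sobolev}(ii) gives
\[
Y^n(0)=(a'\circ\varphi_n)(\varphi_n-\varphi)+o(1)\quad\text{in }H^q .
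\]
The first term on the right is tangent to $\N$ at $c^n(0)$. In both cases, therefore, $Y^n$ differs by $o(1)$ in $\cH$ from a bounded vector tangent to $\Omega(\N,b_n)$. By hypothesis and Lemma~\ref{lem:variation}, $dE(c^n)Y^n\to0$. Now \eqref{eq:c} shows that $Y^n\to0$ in $\cH$. The limit $c$ is critical by continuity.

(2) Let $c$ be a critical point, with Hessian $B$. Let $Z_n\in T_c\Omega(\N,b)$ be unit vectors that converge weakly to zero. For small $\delta>0$ apply Lemma~\ref{lem:key} to $c^n=c+\delta Z_n$. By \eqref{eq:b} we have $\norm{w^n}_{L^2H^{q'}}\le C\delta+o(1)$. Taylor's formula and \eqref{eq:c} then give
\[
\delta\,dE(c)Z_n+\delta^2\,d^2E(c)(Z_n,Z_n)\ge(\kappa-C\delta)\delta^2-O(\delta^3)-o(1).
\]
The first term tends to zero. Letting $n\to\infty$ and then $\delta\to0$, we obtain $\liminf d^2E(c)(Z_n,Z_n)\ge\kappa$.

If $\N$ is a point, then $B=d^2E(c)$. If $\N$ is an orbit, write $c(0)=a\circ\varphi$ and $Z_n(0)=(a'\circ\varphi)\,\xi_n$. Then
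\[
B(Z_n,Z_n)=d^2E(c)(Z_n,Z_n)+dE(c)\big((1-t)(a''\circ\varphi)\,\xi_n^2\big).
\]
Since $\xi_n\rightharpoonup0$ in $H^q$, Lemma~\ref{lem:sobolev}(i) gives $\xi_n^2\to0$ in $H^q$. In both cases $\liminf B(Z_n,Z_n)\ge\kappa$. By Weyl's criterion the essential spectrum of $B$ lies in $[\kappa,\infty)$, which proves (2).

(3) Let $c(t)=\exp(tv)$ with $v\in\nu\N$. An $\N$-Jacobi field is the variation field of a family of geodesics normal to $\N$. The differential $d_v\exp^\perp$ is the map $J\mapsto J(1)$ on the space of these fields, so its kernel is $\ker B$.

Extend $B$, as the index form, to fields with an arbitrary value at $t=1$. A vector $h$ is in the range of $d_v\exp^\perp$ exactly when some $Y\in T_c\Omega(\N,b)$ satisfies $B(Y+th,\cdot)=0$ on $T_c\Omega(\N,b)$. By (2), this happens exactly when
\[
B(th,J)=G_b(h,\nabla_tJ(1))=0\qquad\text{for all }J\in\ker B .
\]
The map $J\mapsto\nabla_tJ(1)$ is injective on $\ker B$. So the range is closed and has codimension $\dim\ker B$.

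For properness, let $v_n\in\nu\N$ have $G(v_n,v_n)\le R^2$, and suppose that $\exp^\perp(v_n)$ converges. By (1), a subsequence of the geodesics $\exp(tv_n)$ converges in $\cH$. Along a further subsequence their positions and velocities converge at some time $t$. The geodesic flow is globally defined and continuous, so $v_n$ converges.

(4) We may pass to a subsequence along which $\dist(a,b_n)$ tends to its lower limit. Choose paths $c^n$ from $b_n$ to $a$ with $2E(c^n)=\dist(a,b_n)^2+o(1)$. A weak limit $c\in\mathcal P$ joins $b$ to $a$. By \eqref{eq:a},
\[
\dist(a,b)^2\le2E(c)\le\lim\dist(a,b_n)^2 .
\]
If equality holds, then $w^n\to0$ in $L^2H^q$ by \eqref{eq:a}, and so $Y^n\to0$ in $\cH$ by \eqref{eq:b}. In particular $b_n\to b$. When $\dist(a,b_n)\to\dist(a,b)$, this argument applies to every subsequence, so the whole sequence converges.
\end{proof}

\section{Geodesics Between Two Curves}\label{sec:global}

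Let $\mathcal C$ be the connected component of $\I$ that contains $\N$. By a \emph{geodesic from $\N$ to $b$} we mean a critical point of $E$ on $\Omega(\N,b)$. It is \emph{nondegenerate} if its Hessian is invertible, and \emph{minimizing} if its length is $\dist(\N,b)$. When $\N$ is an orbit, $\dist(\N,b)$ is the distance between the unparametrized curves $a$ and $b$, and the initial point of a minimizing geodesic is an optimal reparametrization of $a$.

\begin{theorem}\label{thm:global}
Let $q>3/2$.
\begin{enumerate}
\item Let $\mathcal U\subset\mathcal C$ be the set of curves $b$ that are joined to $\N$ by exactly one minimizing geodesic, and for which this geodesic is nondegenerate. Then $\mathcal U$ is open and dense in $\mathcal C$. The initial velocities of these geodesics form a fiberwise star-shaped open set $\mathcal V\subset\nu\N$, and $\exp^\perp:\mathcal V\to\mathcal U$ is a diffeomorphism. In particular $\dist(\N,\cdot)^2$ is smooth on $\mathcal U$.
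\item For each $R$ there is an open dense set of $b\in\mathcal C$ for which the geodesics from $\N$ to $b$ of length at most $R$ are nondegenerate and finite in number. For $b$ in a residual set, $\Omega(\N,b)$ has the homotopy type of a CW complex with one $k$-cell for each geodesic of Morse index $k$.
\item Suppose that $\N$ is a point or that $d\ge3$. Then for every $b\in\mathcal C$ there are geodesics from $\N$ to $b$ of arbitrarily large length.
\end{enumerate}
\end{theorem}

\begin{remark}
By Theorem~\ref{thm:compact}, paths of bounded energy between two given curves represent only finitely many homotopy classes. This is false for $q<3/2$ and $d=2$. A circle can then be shrunk to any radius $\delta$ along a path of bounded length \cite[Section~4]{BHM}, and one full rotation at that radius has length $O(\delta^{3/2-q})$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
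By Proposition~\ref{prop:complete}, the sublevel sets of $E$ in $\Omega(\N,b)$ are closed in $\cH$. Multiply the Riemannian metric of $\Omega(\N,b)$ by $1+\norm{\operatorname{grad}E}^2$. This makes $E$ Lipschitz, and hence makes $\Omega(\N,b)$ complete, without changing the Palais--Smale sequences. So the critical point theory of \cite{Pal63,Pal66} applies, by Theorem~\ref{thm:compact}(1). In particular $E$ attains its minimum on every component of $\Omega(\N,b)$, and minimizing geodesics exist.

(1) Let $c$ be a minimizing geodesic from $\N$ to $b$, and let $0<s<1$. We claim that $c(s)\in\mathcal U$. Any minimizing geodesic from $\N$ to $c(s)$, followed by $c|_{[s,1]}$, is a shortest path. It is therefore an unbroken geodesic, and so it coincides with $c$. Next, let $J$ be an $\N$-Jacobi field with $J(s)=0$. Extended by zero on $[s,1]$, it is an isotropic vector of the nonnegative Hessian at $c$, and so lies in its kernel. The extension is thus a Jacobi field that vanishes on an interval, and $J=0$. The Hessian of $c|_{[0,s]}$ is therefore injective, and by Theorem~\ref{thm:compact}(2) it is invertible. This proves the claim. It follows that $\mathcal U$ is dense and that $\mathcal V$ is star-shaped.

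Let $v\in\mathcal V$ and $b=\exp^\perp(v)$. Then $\exp^\perp$ is a diffeomorphism from a neighborhood of $v$ onto a neighborhood of $b$. Let $b_n\to b$, and let $v_n$ be the initial velocity of any minimizing geodesic from $\N$ to $b_n$. By properness, $(v_n)$ is precompact. Each of its limit points is minimizing for $b$, and so equals $v$. For large $n$, therefore, $v_n$ is the unique preimage of $b_n$ near $v$. This shows that $\mathcal U$ and $\mathcal V$ are open, and that $\exp^\perp:\mathcal V\to\mathcal U$ is a diffeomorphism.

(2) Since $\exp^\perp$ is a smooth Fredholm map, its regular values are residual by the Sard--Smale theorem \cite{Sma65}. By properness, the critical points with $G(v,v)\le R^2$ have a closed image. The complement of this image is thus open and dense. For $b$ in this complement, the preimages with $G(v,v)\le R^2$ are isolated and form a compact set, so they are finite in number. If $b$ is a regular value, then $E$ is a Morse function on $\Omega(\N,b)$ that is bounded below, satisfies the Palais--Smale condition and has finite indices. The last assertion then follows from \cite{Pal63}.

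(3) Consider first $\N=\{a\}$. The space $\Omega(\{a\},b)$ is homotopy equivalent to the based loop space of $\mathcal C$. Define $T:\mathcal C\to\mathbb S^{d-1}$ by $T(c)=c_\theta(0)/|c_\theta(0)|$.

If $d=2$, then $T$ maps the loop of rigid rotations of $a$ to a generator of $\pi_1(\cir)$. So $\Omega(\{a\},b)$ has infinitely many components, and each contains a geodesic. The geodesics of bounded length form a compact set, which meets only finitely many components. Hence the lengths are unbounded.

Let $d\ge3$. By the Smale--Hirsch theorem \cite{Sma59,Hir}, the map $c\mapsto c_\theta/|c_\theta|$ is a weak homotopy equivalence from $\Imm(\cir,\R^d)$ to the free loop space of $\mathbb S^{d-1}$. Hence $\mathcal C=\I$, and $T$ has a right homotopy inverse. The based loop space of $\mathbb S^{d-1}$ is therefore a homotopy retract of a component of $\Omega(\{a\},b)$. Its rational cohomology contains a class of positive degree all of whose powers are nonzero \cite{Ser}. So this component has infinite Lusternik--Schnirelmann category.

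If $\N$ is an orbit, pull back its contractible universal cover along the fibration $\Omega(\N,b)\to\N$, $c\mapsto c(0)$. The result is a covering space of $\Omega(\N,b)$ that is homotopy equivalent to $\Omega(\{a\},b)$. The category of a connected covering space is at most that of its base. So $\Omega(\N,b)$ also has a component of infinite category.

Under the Palais--Smale condition each sublevel set has finite category, and if the critical values are bounded then the whole space deforms into a sublevel set \cite{Pal66}. The critical values must therefore be unbounded.
\end{proof}

We close with an application to statistics. Let $\mathbb P$ be a Borel probability measure on $\mathcal C$ with finite second moment. Its \emph{Fr\'echet means} are the minimizers of
\[
F_{\mathbb P}(a)=\int\dist(a,b)^2\,d\mathbb P(b).
\]
The link between their consistency and a property like Theorem~\ref{thm:compact}(4) is known in general metric spaces, see \cite{Jaf}. We include the short argument.

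\begin{theorem}\label{thm:means}
Let $q>3/2$. The set of Fr\'echet means of $\mathbb P$ is nonempty and compact. Let $\mathbb P_n$ be the empirical measures of an independent sample from $\mathbb P$. Almost surely, for every choice of means $a_n$ of $\mathbb P_n$, the geodesic distance from $a_n$ to the set of means of $\mathbb P$ tends to zero.
\end{theorem}

\begin{proof}
Almost surely $\mathbb P_n\to\mathbb P$ in the Wasserstein distance $W_2$, and
\[
\big|F_{\mathbb P_n}^{1/2}-F_{\mathbb P}^{1/2}\big|\le W_2(\mathbb P_n,\mathbb P)
\]
on all of $\mathcal C$. So it suffices to show that every minimizing sequence $a_n$ of $F_{\mathbb P}$ has a convergent subsequence. Such a sequence lies in a metric ball, and we may assume that $a_n\rightharpoonup a$ in $H^q$. By Theorem~\ref{thm:compact}(4) we have $\dist(a,b)\le\liminf\dist(a_n,b)$ for all $b\in\mathcal C$. By Fatou's lemma $a$ is a minimizer, and equality holds for $\mathbb P$-almost every $b$. Fix one such $b$. Along a subsequence $\dist(a_n,b)\to\dist(a,b)$, and then $a_n\to a$ by Theorem~\ref{thm:compact}(4).
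\end{proof}

\appendix
\section{Estimates in Fractional Sobolev Spaces}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:sobolev}]
Part (i) is the standard tame product estimate \cite{KP}.

For (ii), Taylor's formula writes the remainder as a bilinear expression in $(b-a,b-a)$ whose coefficients are bounded in $H^s$. Now apply (i).

Part (iii) is a commutator estimate of Kato--Ponce type \cite{KP}. We have
\[
(\Lambda^{2q}w,Xw_x)=(\Lambda^qw,[\Lambda^q,X]w_x)-\tfrac12(X_x\Lambda^qw,\Lambda^qw).
\]
The last term and $(w,Xw_x)$ are both bounded by $C\norm{X}_{q'}\norm{w}_q^2$. For the commutator we use the inequality
\[
\big||j+k|^q-|k|^q\big|\,|k|\lesssim|j|^q|k|+|j||k|^q .
\]
Young's inequality for convolutions then gives
\[
\norm{[\Lambda^q,X]w_x}_{L^2}\lesssim\norm{X}_q\norm{\widehat{w_x}}_{\ell^1}+\norm{\widehat{X_x}}_{\ell^1}\norm{w}_q .
\]
Since $q'>3/2$, the two $\ell^1$ norms are bounded by $C\norm{w}_{q'}$ and $C\norm{X}_{q'}$.
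\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:orders}]
The operator $L=\phi(\Delta)$ depends smoothly on $g$ \cite{BBHM,BBK}. The eigenvalue $0$ of $\Delta$ is isolated, so we may modify $\phi$ between $0$ and the next eigenvalue. We may thus assume that $\phi$ is smooth on $[0,\infty)$, with $|\phi^{(j)}(\mu)|\lesssim(1+\mu)^{q-j}$. For some $N$, its divided differences satisfy
\begin{align*}
|\phi[\mu,\lambda]|&\lesssim(1+\mu)^{q-1}(1+\lambda)^N,\\
|\phi[\lambda',\mu,\lambda]|&\lesssim(1+\mu)^{q-2}(1+\lambda)^N(1+\lambda')^N .
\end{align*}
By the spectral theorem, $\phi[\Delta,\lambda]$ has order $2q-2$ and $\phi[\lambda',\Delta,\lambda]$ has order $2q-4$. The bounds are polynomial in $\lambda$ and $\lambda'$.

Expand $u=\sum_ju_j$ with $\Delta u_j=\mu_ju_j$. Every $C^m$ norm of $u_j$ decays faster than any power of $j$, so polynomial factors are harmless in the sums below. The variation of the Laplacian is
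\[
\Delta'(k)w=\ip{k,\nabla^2w}+\ip{\operatorname{div}k-\tfrac12d\tr k,\,dw}.
\]
For fixed smooth $w$ this has order one in $k$. The resolvent identity gives
\[
D_gL(k)u=\sum_j\phi[\Delta,\mu_j]\,\Delta'(k)u_j ,
\]
which has order $2q-1$ in $k$.

The derivative of $\int\ip{Lu,V}\vol$ with respect to $g$ is
\[
\int_M\big\langle D_gL(k)u+\tfrac12(\tr k)Lu,\,V\big\rangle\vol .
\]
For $V=u$ this is continuous in $k$ on every negative Sobolev space, so $\tau$ is smooth. For general $V$, duality shows that $D_u\tau$ has order $2q-1$.

Finally, $D_g\tau$ is given by the second derivative of $\int\ip{Lu,u}\vol$ in two directions $k$ and $k'$. The terms in which $\vol$ is differentiated have already been estimated. The remaining term is the sum over $i,j$ of
\[
\phi[\mu_i,\mu_j]\int_M\ip{\Delta''(k,k')u_j,u_i}\vol+\int_M\ip{\Delta'(k)\,\phi[\mu_i,\Delta,\mu_j]\,\Delta'(k')u_j,\,u_i}\vol ,
\]
together with the second integral with $k$ and $k'$ interchanged. Each term of the first integral contains at most one derivative of $k$ or $k'$. In the second, integration by parts writes $\int\ip{\Delta'(k)W,u_i}\vol$ as the pairing of $k$ with a second order differential operator applied to $W$. The total order is therefore at most $2+(2q-4)+1=2q-1$.
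\end{proof}

\end{document}
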